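# Stochastic interpretation of self-consistent Kadanoff-Baym equations and their stability in real time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greiner and Leupold showed that the Kadanoff-Baym equations of a free field in a prescribed heat bath are the average of a Langevin process. For a self-interacting field the noise is generated by the solution itself, and the corresponding representation has been a formal one. We construct it for the quantum O(N) model with quartic interaction on a finite lattice, and we determine when it exists for all times. In the three-loop (second Born) approximation the answer is a sharp threshold in N. For N ≥ 22 every solution is global, whatever the coupling, the Gaussian initial state and the time dependence of the harmonic terms. For N ≤ 21, which includes ordinary φ⁴ theory, a suitable smooth mass pulse drives any such state to a singularity in finite time. Closed time-independent systems can become singular as well. The threshold follows from an optimal lower bound on the interaction energy. Massive homogeneous systems at weak coupling remain stable, uniformly in the volume. At next-to-leading order of the 1/N expansion every solution is global for every N.

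## I. Introduction and Motivation

The Kadanoff-Baym equations describe the real-time evolution of the two-point functions of a quantum field. Greiner and Leupold [1] showed that, for a free scalar field coupled linearly to a heat bath, they result from averaging a Langevin equation over Gaussian noise (see also [2]). Most applications, however, concern self-interacting fields, whose self energy is a functional of the unknown propagator [3,4]. The summary of [1] leaves this case without an underlying stochastic process.

Gautier and Serreau [5] later extended the equivalence formally to arbitrary self energies. To obtain an actual process one must know that the nonlinear equations have a solution, that its noise kernel is a covariance, and that the solution stays finite.

A classical Brownian oscillator shows why the last point is delicate. Its equation of motion is

$$\ddot x+\omega^2x-\int_0^t\Pi(t,s)\,x(s)\,ds=\xi(t).$$

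With prescribed memory and noise this is linear and cannot become singular. Now let the oscillator act as its own bath through a potential $\lambda x^4/24$, treated self-consistently to second order. If $F$ is the covariance of $x$, the noise has covariance $\lambda^2F^3/6$, and there is an additional Hartree force $-\lambda F(t,t)x/2$. Both forces are proportional to $\lambda$ and to the cube of the amplitude. Which of them wins at large amplitude is therefore decided by pure numbers.

The closest earlier discussion of this competition is that of Bouchaud, Cugliandolo, Kurchan and Mézard [6]. Building on Kraichnan's random coupling models [7], they identified the classical overdamped version of the problem with a spin glass having four-spin couplings. They noticed that for one field component the Hartree term is too weak to confine that model, and inferred spurious instabilities at low temperature. They also noticed that the model belonging to the screened, or 1/N, approximation has positive energy. For the quantum 1/N resummation, boundedness and positivity were observed numerically in [8]. Positivity of particular self energies as functionals of a positive propagator is known from cutting rules [9].

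To our knowledge, neither global existence nor a finite-time singularity has been proved for the quantum Kadanoff-Baym equations of φ⁴ theory. We prove both and locate the boundary between them:

> On finite lattices, the three-loop Kadanoff-Baym equations of the O(N) model and their Langevin representation exist for all times and all data **if and only if N ≥ 22**.

The constant behind this number corresponds to the threshold energy of the spherical spin glass, found by Cugliandolo and Kurchan and studied in the quantum case by Cugliandolo and Lozano [10]. Sellke [11] proved that classical Langevin dynamics cannot pass this energy and approaches it at low temperature. His bound rests on hardness results for classical algorithms. We need a bound for driven quantum evolution, and we derive it directly from the two-time equations. No spin glass result is used in our proofs. Boundedness of the random potential would in fact be the wrong criterion: its ground state lies strictly below the threshold [12], so at N = 22 it is still unbounded below.

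Section II sets up the equations, and section III constructs the Langevin process. Section IV proves the energy bound and global existence. Section V constructs the singular solutions. Section VI treats the 1/N expansion. Two appendices contain the technical estimates.

## II. Self-consistent closed time path equations

We consider an N-component real field on a finite set $\Lambda$ of sites, with Hamiltonian

$$\mathcal H=\frac12\sum_x\pi_x\cdot\pi_x+\frac12\sum_{x,y}K_{xy}(t)\,\phi_x\cdot\phi_y+\sum_x\frac{\lambda_x}{24N}(\phi_x\cdot\phi_x)^2 ,\qquad\lambda_x\ge0. \tag{2.1}$$

The real symmetric matrix $K(t)$ contains the mass and gradient terms. It is piecewise continuous and locally bounded in $t$. The state at $t=0$ is Gaussian and O(N) invariant, with zero mean.

A product of kernels written without site indices includes the sum over sites and the integral over positive times. Transposition exchanges both sites and times. A kernel is *retarded* if it vanishes for $t\le s$.

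We write $\langle\phi^a_x(t)\phi^b_y(s)\rangle=\delta_{ab}G_{xy}(t,s)$ and decompose $G$ and the corresponding self energy $S$ as

$$G=F-\frac i2\,(R\hbar-\hbar R^T),\qquad S=I-\frac i2\,(\Pi\hbar-\hbar\Pi^T). \tag{2.2}$$

Here $F$ and $I$ are real and symmetric, while $R$ and $\Pi$ are real and retarded. In the language of [1], $I$ is the noise kernel and $-\Pi$ is the retarded self energy. We define

$$q_x(t)=F_{xx}(t,t),\qquad h_x=\frac{(N+2)\lambda_x}{6N},\qquad \Sigma_{xy}(t,s)=-h_xq_x(t)\,\delta_{xy}\,\delta(t-s)+\Pi_{xy}(t,s).$$

The Kadanoff-Baym equations are [4]

$$(\partial_t^2+K-\Sigma)R=\delta,\qquad(\partial_t^2+K-\Sigma)F=IR^T. \tag{2.3}$$

The three-loop approximation is given by

$$S_{xy}=g_xg_y\,G_{xy}^3,\qquad g_x=\frac{\lambda_x}{N}\sqrt{\frac{N+2}{18}}. \tag{2.4}$$

For $t>s$ this means

$$I_{xy}=g_xg_y\Big(F_{xy}^3-\tfrac34\hbar^2F_{xy}R_{xy}^2\Big),\qquad \Pi_{xy}=g_xg_y\Big(3F_{xy}^2R_{xy}-\tfrac14\hbar^2R_{xy}^3\Big). \tag{2.5}$$

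In particular,

$$|\Pi_{xy}|\le3g_xg_y\,|G_{xy}|^2\,|R_{xy}|. \tag{2.6}$$

The Hartree and collision terms are related by

$$h_x=\nu g_x,\qquad \nu=\sqrt{\frac{N+2}{2}}. \tag{2.7}$$

We use (2.4) throughout, except in section VI.

Let $F_0$ and $R_0$ be the free kernels belonging to $K(t)$ and the initial state. For given $\Sigma$ and $I$, equations (2.3) are linear Volterra equations. Their unique solution with symmetric $F$ and the prescribed initial covariances is

$$R=BR_0,\qquad F=B\,(F_0+R_0IR_0^T)\,B^T,\qquad B=(1-R_0\Sigma)^{-1}. \tag{2.8}$$

We regard (2.8) as a fixed point equation for $(F,R)$.

Our proofs use (2.8) for more general free kernels as well. Call a kernel $C$ *positive* if $\sum_{i,j}\bar z_iC_{x_ix_j}(t_i,t_j)z_j\ge0$ for all finite families of sites, times and complex numbers. Positivity survives entrywise products (Schur's theorem), pointwise limits, taking the real part, and the operation $C\mapsto ACA^T$ with real $A$.

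By *free data* we mean a real symmetric kernel $F_0$, a real retarded kernel $R_0$ and a function $\hbar(s)\ge0$, all Borel and locally bounded, such that

- $G_0=F_0-\frac i2(R_0\hbar-\hbar R_0^T)$ is continuous and positive;
- $t\mapsto R_0(t,\cdot)$ is continuous in $L^1$.

In (2.2) and (2.5), $\hbar$ is then evaluated at the earlier of the two times. The kernels of (2.1), with constant $\hbar>0$, will be called *physical data*.

## III. Langevin equation

Put $A=R_0\Sigma$, so that $(1-A)R=R_0$. The local part of $\Sigma$ cancels in $\Sigma\hbar-\hbar\Sigma^T$, and therefore

$$(1-A)(R\hbar-\hbar R^T)(1-A)^T=R_0\hbar-\hbar R_0^T+R_0(\Pi\hbar-\hbar\Pi^T)R_0^T .$$

Combining this with (2.8) gives

$$G=B\,(G_0+R_0SR_0^T)\,B^T. \tag{3.1}$$

A positive $G$ yields a positive $S$ by Schur's theorem, and a positive $S$ returns a positive $G$ by (3.1). Appendix A turns this observation into a convergent iteration and proves parts (a)–(c) of the following statement.

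**Theorem 1.** *For all free data:*

*(a) Equation (2.8) has a unique locally bounded solution on a maximal interval $[0,T_*)$, with $T_*>0$.*

*(b) The kernels $G$ and $S$ are continuous and positive. In particular,*

$$|G_{xy}(t,s)|^2\le q_x(t)\,q_y(s). \tag{3.2}$$

*(c) If $T_*<\infty$, some $q_x$ is unbounded on $[0,T_*)$.*

*(d) Let $\varphi^0$ and $\xi$ be independent centered real Gaussian processes with covariances $F_0$ and $I$. Then the solution of*

$$\varphi=\varphi^0+R_0f,\qquad f=\Sigma\varphi+\xi \tag{3.3}$$

*has covariance $F$.*

For (d), the noise exists because $I=\operatorname{Re}S$ is positive. The solution of (3.3) is $\varphi=B\varphi^0+R\xi$, and its covariance is (2.8).

For physical data, (3.3) is the Langevin equation

$$\ddot\varphi+K\varphi=f,\qquad f_x=-h_xq_x\varphi_x+\zeta_x,\qquad \zeta=\Pi\varphi+\xi, \tag{3.4}$$

with initial values drawn from the Wigner function. We write $\langle\!\langle\cdot\rangle\!\rangle$ for the ensemble average and $\|\cdot\|$ for the root mean square norm, summed over sites in the case of a vector. Derivatives are taken in mean square. Positivity of $G$ includes the uncertainty relation $q_x\|\dot\varphi_x\|^2\ge\hbar^2/4$, so $q_x>0$ for physical data.

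The interaction energy per field component is $V=\sum_xV_x$, where

$$V_x=-\tfrac14\langle\!\langle\varphi_xf_x\rangle\!\rangle=\tfrac14\,(h_xq_x^2-w_x),\qquad w_x=\langle\!\langle\varphi_x\zeta_x\rangle\!\rangle . \tag{3.5}$$

Since $\langle\!\langle\varphi\xi^T\rangle\!\rangle=RI$, we have

$$w_x(t)=\sum_y\int_0^t(\Pi_{xy}F_{xy}+I_{xy}R_{xy})(t,u)\,du=\sum_yg_xg_y\int_0^t(4F_{xy}^3R_{xy}-\hbar^2F_{xy}R_{xy}^3)(t,u)\,du. \tag{3.6}$$

The last integrand is bounded in modulus by $4|G_{xy}|^3|R_{xy}|$.

Whenever (3.3) is a differential equation, as in (3.4) and in the first-order flow of the next section, we find in the same way

$$\langle\!\langle\dot\varphi_x\zeta_x\rangle\!\rangle=\sum_yI_{xy}(t,t)R_{xy}(t,t^-)+\sum_y\int_0^t(\Pi_{xy}\,\partial_tF_{xy}+I_{xy}\,\partial_tR_{xy})(t,u)\,du. \tag{3.7}$$

The derivatives of $g_xg_y(4F^3R-\hbar^2FR^3)$ with respect to $F$ and $R$ are $4\Pi$ and $4I$. Moreover, $\hbar R(t,t^-)=0$ in both situations. Differentiating (3.6) therefore gives

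$$\dot w_x=4\langle\!\langle\dot\varphi_x\zeta_x\rangle\!\rangle,\qquad\dot V_x=-\langle\!\langle\dot\varphi_xf_x\rangle\!\rangle. \tag{3.8}$$

Thus, for (3.4), the energy

$$E=\tfrac12\|\dot\varphi\|^2+\tfrac12\langle\!\langle\varphi\cdot K\varphi\rangle\!\rangle+V \tag{3.9}$$

is conserved while $K$ is constant.

For arbitrary $K(t)$, let $\mathcal E=\frac12\|\dot\varphi\|^2+\frac12\|\varphi\|^2+V$. Then $\dot{\mathcal E}=\langle\!\langle\dot\varphi\cdot(1-K)\varphi\rangle\!\rangle$. If $V\ge0$, this is at most $\|1-K\|_{\rm op}\,\mathcal E$. Gronwall's inequality and Theorem 1(c) give

$$V\ge0\ \text{ on }[0,T_*)\quad\Longrightarrow\quad T_*=\infty. \tag{3.10}$$

This conclusion persists with a prescribed heat bath as in [1], that is, with a fixed continuous positive kernel of the form (2.2) added to $S$. By (3.1), the bath can be absorbed into the free data. It adds to (3.4) a force of norm at most $C(1+\int_0^t\|\varphi\|)$ on bounded time intervals, and Gronwall's inequality still applies.

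## IV. How negative can the interaction energy become?

In the exact theory $V_x$ is the expectation of a positive operator. The three-loop approximation satisfies the following substitute.

**Theorem 2.** *For all free data, all sites and all $t<T_*$,*

$$w_x(t)\le2\sqrt3\,g_x\,q_x(t)^2 .$$

*Equivalently,*

$$V_x\ge\frac{\lambda_x}{24N}\Big(N+2-\sqrt{24(N+2)}\Big)\,q_x^2 . \tag{4.1}$$

Section V will show that the constant is optimal already for physical data.

The idea of the proof is to continue the solution by an auxiliary relaxation, along which $w_x/q_x^2$ can only increase. If this ratio exceeds the stated value, all response functions decay exponentially. The memory integral (3.6) is then too small to sustain it.

*The auxiliary relaxation.* Fix $x$ and $t_1<T_*$. If $g_x=0$ or $q_x(t_1)=0$, then $w_x(t_1)=0$ by (3.2) and (3.6). We may therefore assume that both are positive. Define new free data by

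$$F_0^{\rm new}(t,s)=F_0(t\wedge t_1,s\wedge t_1),\qquad R_0^{\rm new}(t,s)=\begin{cases}R_0(t\wedge t_1,s),&s<t_1,\\ e_xe_x^T,&t_1\le s<t,\end{cases} \tag{4.2}$$

and set $\hbar(s)=0$ for $s\ge t_1$. Here $t\wedge t_1=\min(t,t_1)$, and $e_x$ is the unit vector of the site $x$.

The new $G_0$ equals $G_0(t\wedge t_1,s\wedge t_1)$ and is positive, so Theorem 1 applies. By causality, the new solution agrees with the old one up to $t_1$. Afterwards all other sites are frozen and $\dot\varphi_x=f_x$.

We drop the index $x$ on $g,q,w$ and introduce, for $t\ge t_1$,

$$\mu=\frac{w}{gq^2},\qquad\tau=\int_{t_1}^tgq\,dt',\qquad\psi=\frac{\varphi_x}{\sqrt q}.$$

We have $\dot q=2(w-\nu gq^2)$, and hence $d\psi/d\tau=(\zeta_x-w\varphi_x/q)/(gq^{3/2})$. With (3.8) this gives

$$\frac{d\ln q}{d\tau}=2(\mu-\nu),\qquad\frac{d\mu}{d\tau}=\frac{4\,(q\|\zeta_x\|^2-w^2)}{g^2q^4}=4\Big\|\frac{d\psi}{d\tau}\Big\|^2 . \tag{4.3}$$

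Thus $\mu$ is nondecreasing, and $q$ cannot vanish at finite $t$.

If $\mu$ is bounded along the relaxation, then $\tau$ ranges over all of $[0,\infty)$. Otherwise (4.3) would bound $q$ above and away from zero. The lifetime $t_1+\int d\tau/(gq)$ would then be finite with all variances bounded, contradicting Theorem 1(c).

*The response during the relaxation.* Let $t>s\ge t_1$ correspond to $\tau>\sigma$, and put

$$c(\tau,\sigma)=\frac{F_{xx}(t,s)}{\sqrt{q(t)q(s)}},\qquad k(\tau,\sigma)=R_{xx}(t,s)\sqrt{\frac{q(s)}{q(t)}} .$$

By (3.2), $|c|\le1$. For these times $R_{xz}(t,s)=0$ when $z\ne x$. Differentiating $R=R_0+R_0\Sigma R$ gives

$$\partial_\tau k(\tau,\sigma)=-\mu(\tau)k(\tau,\sigma)+3\int_\sigma^\tau c(\tau,v)^2\,k(\tau,v)\,k(v,\sigma)\,dv,\qquad k(\sigma^+,\sigma)=1. \tag{4.4}$$

Extract the factor $\exp(-\int_\sigma^\tau\mu)$ and iterate. The result is a series of nonnegative terms, each increasing in $c^2$. This expansion is familiar from [7,13]. For $c\equiv1$ it is the solution of $Z'=3Z*Z$, $Z(0)=1$, namely

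$$Z(z)=\sum_{n\ge0}\frac{3^nz^{2n}}{n!\,(n+1)!}\le e^{2\sqrt3\,z}.$$

Its Laplace transform is

$$\int_0^\infty e^{-pz}Z(z)\,dz=\begin{cases}\dfrac{2}{p+\sqrt{p^2-12}},&p\ge2\sqrt3,\\[2mm]\infty,&p<2\sqrt3.\end{cases} \tag{4.5}$$

If $|c|\ge c_0\ge0$ on $[\sigma,\tau]^2$, comparison of the series yields

$$Z\big(c_0(\tau-\sigma)\big)\le k(\tau,\sigma)\,e^{\int_\sigma^\tau\mu}\le Z(\tau-\sigma). \tag{4.6}$$

*The quantum past is forgotten.* Suppose that $\mu_0:=\mu|_{\tau=0}=2\sqrt3+\delta$ with $\delta>0$. Since $\mu\ge\mu_0$,

$$0\le k(\tau,\sigma)\le e^{-\mu_0(\tau-\sigma)}Z(\tau-\sigma)\le e^{-\delta(\tau-\sigma)}. \tag{4.7}$$

For $s<t_1$ define $b_y(\tau,s)=R_{xy}(t,s)/\sqrt{q(t)}$. It satisfies

$$\partial_\tau b_y(\tau,s)=-\mu\, b_y(\tau,s)+3\int_0^\tau c(\tau,v)^2k(\tau,v)\,b_y(v,s)\,dv+j_y(\tau,s), \tag{4.8}$$

where

$$j_y(\tau,s)=\frac1{gq(t)^{3/2}}\sum_z\int_s^{t_1}\Pi_{xz}(t,u)R_{zy}(u,s)\,du .$$

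By (2.6) and (3.2),

$$|\Pi_{xz}(t,u)|\le3gg_z\,q_z(u)\,q(t)^{3/2}\,|b_z(\tau,u)|.$$

Writing $|b|=\max_y|b_y|$, we obtain $|j_y(\tau,s)|\le C\int_s^{t_1}|b(\tau,u)|\,du$. In this proof, $C$ depends only on the original solution on $[0,t_1]$.

By (4.4), $k$ is the fundamental solution of the linear equation (4.8). Hence

$$b_y(\tau,s)=k(\tau,0)\,b_y(0,s)+\int_0^\tau k(\tau,v)\,j_y(v,s)\,dv .$$

With (4.7), the function $\beta=e^{\delta\tau}|b|$ satisfies

$$\beta(\tau,s)\le C+C\int_0^\tau dv\int_s^{t_1}du\,\beta(v,u).$$

Iteration bounds it by $C\sum_n(Ct_1\tau)^n/(n!)^2$. Therefore

$$|b(\tau,s)|\le C\exp\Big(-\delta\tau+2\sqrt{Ct_1\tau}\Big). \tag{4.9}$$

*The contradiction.* Split the integral (3.6) at $t_1$ and use (3.2) in the earlier part. This gives

$$\Big|\mu(\tau)-4\int_0^\tau c(\tau,\sigma)^3k(\tau,\sigma)\,d\sigma\Big|\le C\int_0^{t_1}|b(\tau,s)|\,ds. \tag{4.10}$$

By (4.5) and (4.7), $\int_0^\tau k\,d\sigma\le1/\sqrt3$. Together with (4.9), this shows that $\mu$ is bounded. Thus $\tau$ runs to infinity, and

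$$\limsup_{\tau\to\infty}\mu(\tau)\le\frac4{\sqrt3}<2\sqrt3 .$$

This contradicts $\mu\ge\mu_0$ and proves Theorem 2. ∎

The right side of (4.1) is nonnegative for $N\ge22$. With (3.10) we obtain the first half of the main result.

**Corollary 1.** *For $N\ge22$ we have $T_*=\infty$ for every lattice, every $K(t)$, all couplings and every Gaussian initial state, with or without a prescribed heat bath.*

For smaller $N$, the bound still protects weakly coupled massive systems.

**Corollary 2.** *Let $N\le21$, $\lambda_x=\lambda>0$, and let $K\ge m^2>0$ be constant. Suppose that the lattice is periodic and that $K$ and the initial state are translation invariant. Put*

$$\kappa=\frac{\lambda}{24N}\Big(\sqrt{24(N+2)}-N-2\Big).$$

*If the initial energy density $e=E/|\Lambda|$ satisfies $e<m^4/(16\kappa)$, then $T_*=\infty$ and $q_x(t)<m^2/(4\kappa)$ for all $t$.*

Indeed, $q_x=q$ is independent of $x$, and (4.1) gives $e\ge m^2q/2-\kappa q^2$. This excludes the value $q=m^2/(4\kappa)$. Since $V(0)\ge0$, we have $q(0)\le2e/m^2<m^2/(8\kappa)$. Continuity and Theorem 1(c) complete the proof. For $N=1$ the condition reads $\lambda e<m^4/(4\sqrt2-2)$, independently of the volume.

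We next show that a relaxation without any past reaches the bound of Theorem 2. This is the zero-temperature behavior predicted in [10], and we need it in the form below.

**Lemma 1.** *Take one site with $g>0$, and the free data $F_0\equiv q_0>0$, $R_0(t,s)=1$ for $t>s$, and $\hbar=0$. Then $\mu\to2\sqrt3$ as $t\uparrow T_*$. If $N\le21$, the lifetime $t_*:=T_*$ is finite and*

$$V(t)\sim-\frac1{16g\,(2\sqrt3-\nu)\,(t_*-t)^2}\qquad(t\uparrow t_*). \tag{4.11}$$

*Proof.* This is the relaxation above with $t_1=0$. By (4.3) and Theorem 2, $\mu$ increases from $0$ to a limit $\mu_\infty\le2\sqrt3$, and $\tau\to\infty$.

Both $F$ and $R$ are pointwise nonnegative, because the iteration of appendix A preserves this property. Indeed, $F,R\ge0$ implies $I,\Pi\ge0$. The next $R$ solves $\partial_tR=-hqR+\Pi R$ with initial value $1$, so it is nonnegative. The next $F$ is $q_0R(t,0)R(s,0)+(RIR^T)(t,s)$ for $t,s>0$.

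By (4.3) and the Cauchy-Schwarz inequality,

$$2\big(1-c(\tau,\sigma)\big)=\|\psi(\tau)-\psi(\sigma)\|^2\le\tfrac14(\tau-\sigma)\big(\mu(\tau)-\mu(\sigma)\big).$$

Fix $z_0>0$ and $0<c_0<1$. For large $\tau$ we thus have $c\ge c_0$ on $[\tau-z_0,\tau]^2$. The right side of (4.10) now vanishes and its integrand $c^3k$ is nonnegative. With (4.6),

$$\mu_\infty\ge4c_0^3\int_0^{z_0}e^{-\mu_\infty z}Z(c_0z)\,dz .$$

Let $c_0\uparrow1$ and $z_0\to\infty$. The integral must remain finite, so (4.5) forces $\mu_\infty=2\sqrt3$.

For $N\le21$ we have $\nu<2\sqrt3$. Then $q$ eventually grows exponentially in $\tau$, and $t_*=\int d\tau/(gq)$ is finite. The identities $\frac d{dt}q^{-1}=-2g(\mu-\nu)$ and $V=\frac14gq^2(\nu-\mu)$ give (4.11). ∎

## V. Singularities at finite time

Lemma 1 concerns a classical dissipative flow. We now transfer its singularity to the Kadanoff-Baym equations of the quantum Hamiltonian (2.1).

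**Theorem 3.** *Let $N\le21$ and $\hbar>0$.*

*(a) Take any lattice, any constant $K\ge0$, any couplings that do not all vanish, and any Gaussian initial state. There is a smooth function $M(t)$, compactly supported in $(0,\infty)$, such that the solution for $K+M(t)\mathbb 1$ has $T_*<\infty$. The singularity occurs after the pulse has ended.*

*(b) For every $\lambda>0$ there are a finite lattice, a constant matrix $K>0$ and a Gaussian initial state such that the closed system with $\lambda_x\equiv\lambda$ has $T_*<\infty$.*

*In both cases $\sum_xq_x(t)\to\infty$ as $t\uparrow T_*$.*

*A virial criterion.* We adapt Levine's concavity argument for nonlinear wave equations [14]. Suppose that $K$ is constant and nonnegative for $t\ge t_1$. Let $E$ be the conserved energy there, and put $r=\|\varphi\|$. By (3.4) and (3.5),

$$\tfrac12\frac{d^2r^2}{dt^2}=\|\dot\varphi\|^2-\langle\!\langle\varphi\cdot K\varphi\rangle\!\rangle-4V=3\|\dot\varphi\|^2+\langle\!\langle\varphi\cdot K\varphi\rangle\!\rangle-4E. \tag{5.1}$$

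Since $\|\dot\varphi\|\ge|\dot r|$, this implies $r\ddot r\ge2(\dot r^2-2E)$. Assume that for some $t_2\in(t_1,T_*)$

$$r(t_2)-r(t_1)>\sqrt{2E_+}\,(t_2-t_1),\qquad E_+=\max(E,0). \tag{5.2}$$

Then $\dot r>\sqrt{2E_+}$ at some time. From then on $\dot r$ increases, and $(\dot r^2-2E)/r^4$ is positive and nondecreasing. A global solution would eventually satisfy $\dot r\ge\text{const}\cdot r^2$, which is impossible. Thus (5.2) implies $T_*<\infty$, and $r\to\infty$ by Theorem 1(c).

Condition (5.2) survives changes of the solution that are uniformly small in $F$ and $V$ on $[t_1,t_2]$, with $K$ fixed there. To see that $E$ changes little, integrate the identity

$$E=\tfrac14\frac{d^2r^2}{dt^2}+\operatorname{tr}KF(t,t)+3V$$

against a smooth test function supported in $(t_1,t_2)$. Appendix B supplies the required continuity of $F$ and $V$ in the data.

*Rescaling.* Let $\ell(t)>0$ be smooth, and let $\theta(t)$ be a new time with $\theta(0)=0$ and $\dot\theta>0$. Equations (2.5) and (2.8) keep their form under

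$$F(t,s)=\ell(t)\ell(s)\,\tilde F,\qquad R(t,s)=\frac{\ell(t)\,\dot\theta(s)}{\ell(s)^3}\,\tilde R,\qquad\tilde\hbar=\frac{\hbar\,\dot\theta}{\ell^4}. \tag{5.3}$$

The new kernels are evaluated at $(\theta(t),\theta(s))$, and $F_0,R_0$ transform in the same way. This corresponds to $\varphi=\ell\chi$, $f=\ell^3\tilde f$ and $V=\ell^4\tilde V$.

*Proof of (a).* Consider first the free data $F_0\equiv F(0,0)$, $R_0(t,s)=\mathbb 1$ for $t>s$, and $\hbar=0$. Here $R$ and $\Pi$ are diagonal. At each interacting site, $(F_{xx},R_{xx})$ solves the problem of Lemma 1 with $q_0=q_x(0)>0$. The total interaction energy therefore tends to $-\infty$ at the first of the single-site lifetimes. Fix an earlier time $\theta_1$ at which it is negative.

We imitate this relaxation by a rapid de Sitter expansion, written in conformal time. For large $\alpha$ put

$$\ell=\frac1{1-\alpha t},\qquad\varepsilon=\frac1{9\alpha^2},\qquad\dot\theta=\sqrt\varepsilon\,\ell,\qquad\text{so that}\quad\ell=e^{\theta/(3\varepsilon)}.$$

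Define $t_1<1/\alpha$ by $\theta(t_1)=\theta_1$. For the moment, use the following nonsmooth pulse:

- an impulse of area $-\alpha$ at $t=0$, which changes the initial momentum from $\pi$ to $\pi+\alpha\varphi(0)$;
- $M=-2\alpha^2\ell^2$ for $0<t<t_1$;
- $M=0$ for $t\ge t_1$.

With primes denoting derivatives in $\theta$, (3.4) becomes

$$\varepsilon\chi''+\chi'+e^{-2\theta/(3\varepsilon)}K\chi=\tilde f,\qquad\chi(0)=\varphi(0),\quad\chi'(0)=\pi/\sqrt\varepsilon. \tag{5.4}$$

The coefficient of $K$ has integral at most $3\varepsilon/2$. Solving the free equation gives, uniformly on $[0,\theta_1]$,

$$\tilde F_0=F(0,0)+O(\sqrt\varepsilon),\qquad\tilde R_0(\theta,\bar\theta)=\big(1-e^{-(\theta-\bar\theta)/\varepsilon}\big)\mathbb 1+O(\varepsilon),\qquad\tilde\hbar\le\hbar\sqrt\varepsilon .$$

By appendix B, the solution exists beyond $t_1$ for small $\varepsilon$. Its rescaled kernels are uniformly bounded on $[0,\theta_1]^2$. At $\theta_1$, the quantity $\tilde V$ has a negative limit and $\|\chi\|$ has a positive limit.

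The bounds on the kernels also bound $\|\tilde f\|$. Solving (5.4) for $\chi'$ gives

$$\chi'(\theta_1)=e^{-\theta_1/\varepsilon}\chi'(0)+\frac1\varepsilon\int_0^{\theta_1}e^{-(\theta_1-\theta)/\varepsilon}\big(\tilde f-\ell^{-2}K\chi\big)\,d\theta ,$$

so $\|\chi'(\theta_1)\|=O(1)$.

Now $\dot\varphi=\alpha\ell\varphi+\sqrt\varepsilon\,\ell^2\chi'$. Hence $\dot r(t_1)>0$ for small $\varepsilon$. The difference $\|\dot\varphi\|^2-\dot r^2$ is the squared distance of $\dot\varphi$ from the line spanned by $\varphi$, so it is at most $\varepsilon\ell^4\|\chi'\|^2$. At $t_1$ we obtain

$$2E-\dot r^2\le\ell^4\Big(\varepsilon\|\chi'\|^2+\ell^{-2}\|K\|_{\rm op}\|\chi\|^2+2\tilde V\Big)<0$$

for sufficiently small $\varepsilon$. Fix such an $\varepsilon$. Then (5.2) holds for $t_2$ close to $t_1$.

Finally, replace the impulse by a narrow smooth negative bump of the same area, and approximate the rest of $M$ in $L^1$ by a smooth function. Both can be supported in $(0,t_1)$. The free kernels converge uniformly as the approximation is refined. By appendix B, (5.2) holds for a smooth pulse. ∎

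On a single site, the same construction works for every $N$ and makes $w/(gq^2)$ at $t_1$ arbitrarily close to any value taken by $\mu$ in Lemma 1. The constant $2\sqrt3$ of Theorem 2 is therefore optimal for physical data.

*Proof of (b).* Here the friction comes from finitely many modes of a string, as in Lamb's model [15]. We begin with $\hbar=0$ and one interacting site, and remove both restrictions afterwards.

Let $t_*$ be the lifetime in Lemma 1 for $q_0=1$, and put $L=4t_*$. Choose a smooth even function $u$ with $u(t+L)=-u(t)$ and $u=1$ on $[-t_*,t_*]$. Its Fourier series is

$$u(t)=\sum_{j\ge1}u_j\cos\omega_jt,\qquad\omega_j=\frac{(2j-1)\pi}{L}.$$

On the sites $0,\dots,n-1$, let $K$ have eigenvalues $\omega_1^2,\dots,\omega_n^2$ and orthonormal eigenvectors $v_j$ with $(v_j)_0=n^{-1/2}$. Set $\lambda_0=\lambda$, and let all other couplings vanish. With $\varepsilon=L/(4n)$ and a standard Gaussian variable $z$, take

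$$\varphi(0)=z\sqrt{n/\varepsilon}\,\sum_{j\le n}u_jv_j,\qquad\dot\varphi(0)=0 .$$

The equations close on site $0$. After the rescaling (5.3) with $\ell=\varepsilon^{-1/2}$ and $\theta=t$, the free data there are

$$\tilde F_0(t,s)=u^{(n)}(t)\,u^{(n)}(s),\qquad\tilde R_0(t,s)=\frac4\pi\sum_{j\le n}\frac{\sin\omega_j(t-s)}{2j-1},$$

where $u^{(n)}$ is the $n$th partial sum of $u$. The first kernel tends uniformly to $1$ on $[0,t_*]^2$. The second is a partial sum of a square wave. It is uniformly bounded and tends to $1$ for $0<t-s<L$. By appendix B, $\tilde V=\varepsilon^2V$ converges to the function $V$ of Lemma 1, uniformly on compact subsets of $[0,t_*)$.

Since $u$ is smooth, both $r(0)^2$ and $E>0$ are $O(\varepsilon^{-2})$. Equations (3.9) and (5.1) imply $d^2r^2/dt^2\ge-4E-4V$. Integrating twice, for $t<t_*$, gives

$$\varepsilon^2\Big[r(t)^2-\big(r(0)+\sqrt{2E}\,t\big)^2\Big]\ge-4\int_0^t(t-s)\,\tilde V(s)\,ds-C,$$

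with $C$ independent of $n$ and $t$. By (4.11), the limit of the right side as $n\to\infty$ diverges to $+\infty$ as $t\uparrow t_*$. Choose first $t_2$ close to $t_*$ and then $n$ large. Condition (5.2) then holds with $t_1=0$.

By appendix B, it still holds if every site $y\ne0$ is given the coupling $\lambda/n'$, for a sufficiently large integer $n'$.

To make the couplings equal, replace each such site by $n'$ copies. Let $n_0=1$ and $n_y=n'$ otherwise, and define the isometry $(J\varphi)_{y,i}=\varphi_y/\sqrt{n_y}$. On the enlarged lattice take the uniform coupling $\lambda$, the initial field $J\varphi(0)$, and

$$K'=JKJ^T+\mathbb 1-JJ^T>0 .$$

Let $Q_y$ project on the vectors of zero sum supported on the copies of $y$. The iteration of appendix A preserves the form

$$F'=JFJ^T,\qquad R'=JRJ^T+\sum_yR^{(y)}Q_y,$$

with scalar kernels $R^{(y)}$. Indeed, inserting this form into (2.5) with $\hbar=0$ gives $I'=JIJ^T$ and $\Sigma'=J\Sigma J^T+\sum_y\Sigma^{(y)}Q_y$, where $I$ and $\Sigma$ are computed with the couplings $\lambda/n_y$. Since $Q_yJ=0$, the pair $(F,R)$ solves the preceding problem. The quantities $r$ and $E$ are unchanged, and so is the lifetime, by Theorem 1(c).

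Next, add $\hbar'/2$ times the identity to the initial covariance of $(\varphi,\pi)$. This gives a Gaussian quantum state for Planck constant $\hbar'$. By appendix B, (5.2) persists for small $\hbar'>0$, so $T_*<\infty$. The rescaling (5.3) with constant $\ell$ and $\theta=\ell t$ takes $\hbar'$ to any prescribed positive value. It multiplies $K'$ by a positive constant and leaves $\lambda$ unchanged. ∎

## VI. Remarks on the 1/N expansion

At next-to-leading order of the 1/N expansion [4], the Hartree term is unchanged and the sunset is replaced by a chain of bubbles. We consider physical data. Define

$$P_{xy}=\frac{\sqrt{\lambda_x\lambda_y}}6\,G_{xy}^2,\qquad P=P_F-\frac{i\hbar}2(P_R-P_R^T),$$

and

$$D=(1+P_R)^{-1}P\,(1+P_R^T)^{-1},\qquad S_{xy}=\frac{\sqrt{\lambda_x\lambda_y}}{3N}\,G_{xy}D_{xy}. \tag{6.1}$$

Multiplying out shows that $D=D_F-\frac{i\hbar}2(D_R-D_R^T)$, where

$$D_R=P_R-D_RP_R,\qquad D_F=P_F-D_RP_F-D_FP_R^T . \tag{6.2}$$

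These are the usual equations for the resummed chain.

**Theorem 4.** *For the self energy (6.1), Theorem 1 holds with $T_*=\infty$ for every $N\ge1$ and all physical data.*

*Proof.* If $G$ is positive, so are $P$, $D$ and $S$. The construction of appendix A therefore applies. Part (c) of Theorem 1 follows directly from (3.2), which bounds both $F$ and $R$ when $\hbar>0$.

Let $Y=D_RP_F+D_FP_R^T$. By (6.2), $Y=P_F-D_F$ is symmetric. For $t>u$,

$$\Pi_{xy}F_{xy}+I_{xy}R_{xy}=-\frac2\hbar\operatorname{Im}(S_{xy}G_{xy}),$$

and the same relation holds with $F,R,G$ replaced by their derivatives in $t$. Moreover,

$$S_{xy}G_{xy}=\frac2ND_{xy}P_{xy},\qquad S_{xy}\,\partial_tG_{xy}=\frac1ND_{xy}\,\partial_tP_{xy}.$$

The first expression in (3.6), and (3.7), now give

$$w_x=\frac2NY_{xx}(t,t),\qquad\langle\!\langle\dot\varphi_x\zeta_x\rangle\!\rangle=\frac1N\,\partial_sY_{xx}(t,s)\Big|_{s=t}=\frac14\dot w_x .$$

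There is no boundary term, because $R$ and $P_R$ vanish at equal times. Hence (3.8) holds. Inserting $w_x$ into (3.5) gives

$$V_x=\frac{\lambda_x}{24}\,q_x^2+\frac1{2N}\,D_{xx}(t,t)\ge0 .$$

The conclusion follows from (3.10). ∎

This is the quantum counterpart of the positivity argument of [6], obtained without a disordered model.

## VII. Summary and conclusions

The stochastic interpretation of [1] extends to self-interacting fields. In both approximations considered here, the self-consistent noise kernel is a covariance throughout the lifetime of the solution, and the statistical propagator is the covariance of a Gaussian Langevin process.

Positivity of the propagator and energy conservation do not ensure that this lifetime is infinite. In the three-loop approximation, the fourth moment implied by the energy satisfies only

$$\langle(\phi_x\cdot\phi_x)^2\rangle:=\frac{24N^2}{\lambda_x}V_x\ \ge\ N\Big(N+2-\sqrt{24(N+2)}\Big)\,q_x^2,$$

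and this bound is optimal. For $N\ge22$ it gives global existence. For $N\le21$ the implied moment can become negative, and the equations develop singularities that are artifacts of the truncation. They are excluded for homogeneous massive systems below the energy density of Corollary 2. Resumming the bubble chain removes them for every $N$.

Our results concern finite lattices, the symmetric phase and Gaussian initial states. We make no claim about thermalization or the continuum limit. Theorem 3(a) applies to the usual nearest-neighbor lattice, whereas Theorem 3(b) uses a specially chosen $K$. We have not decided for which $N\le21$ an undriven homogeneous state on a nearest-neighbor lattice can become singular.

## Appendix A: Construction of the solution

Fix $T<\infty$. For a pair $X=(F,R)$ of bounded Borel kernels, let $|X|_t$ be the supremum of all entries on $[0,t]^2$. Let $\Phi(X)$ be the right side of (2.8).

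On bounded sets, $I$ and $\Pi$ are Lipschitz functions of $X$ in each norm $|\cdot|_t$. For (2.5) this holds because they are polynomials. For (6.1) it follows from the Volterra series of $(1+P_R)^{-1}$.

The kernel of $A=R_0\Sigma$ is

$$A(t,v)=-R_0(t,v)\operatorname{diag}\big(h_xq_x(v)\big)+\int_v^tR_0(t,u)\,\Pi(u,v)\,du. \tag{A1}$$

It is bounded and retarded, so $B-1$ has a bounded kernel. For two inputs $X,X'$, both the operator norm of $A-A'$ on bounded functions over $[0,t]$ and $|R_0(I-I')R_0^T|_t$ are at most a constant times $\int_0^t|X-X'|_u\,du$. Since $B-B'=B(A-A')B'$,

$$|\Phi(X)-\Phi(X')|_t\le C_\varrho\int_0^t|X-X'|_u\,du\qquad\text{if }|X|_T,|X'|_T\le\varrho. \tag{A2}$$

*A cutoff that preserves positivity.* Define

$$X^\varrho(t,s)=\eta(t)\eta(s)X(t,s),\qquad\eta(t)=\min(1,\varrho/|X|_t).$$

Then $|X^\varrho|_T\le\varrho$ and $|X^\varrho-X'^\varrho|_t\le3|X-X'|_t$. The last bound holds because radial retraction onto a ball is 2-Lipschitz and $|\eta(t)-\eta'(t)|\le|X-X'|_t/\varrho$.

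By (A2), the iteration $X\mapsto\Phi(X^\varrho)$ converges uniformly on $[0,T]^2$ to a unique fixed point. This fixed point solves (2.8) as long as $|X|_t\le\varrho$. Conversely, every bounded solution is the fixed point for large $\varrho$, which proves uniqueness.

Start the iteration at $(F_0,R_0)$. The cutoff multiplies $G$ by $\eta(t)\eta(s)$ and preserves positivity. By Schur's theorem and (3.1), every iterate has positive $G$, and so does the limit. Continuity of $G$ follows from (3.1), the identity $B=1+R_0\Sigma B$, and the continuity assumptions on the free data.

*Existence and continuation.* Suppose that a solution is bounded on $[0,t_0)^2$, where $0\le t_0<T$. Extend it by zero to a pair $\bar X$, and choose $\varrho>|\bar X|_T+|\Phi(\bar X)|_T$. The cutoff fixed point $X$ agrees with $\bar X$ before $t_0$. By (A2),

$$|X-\Phi(\bar X)|_t\le2\varrho\, C_\varrho\,(t-t_0)\qquad(t\ge t_0).$$

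The cutoff is therefore inactive slightly beyond $t_0$. Taking $t_0=0$ gives local existence. In general, a bounded solution can always be continued.

*Bounded variances suffice.* Suppose that $T_*<\infty$ and that all $q_x$ are bounded. Then $G$ is bounded by (3.2), and $|\Pi|\le C|R|$ by (2.6). For $T<T_*$ let

$$m(\beta)=\sup_{s<t\le T}e^{-\beta(t-s)}|R(t,s)|.$$

The equation $R=R_0+AR$ and (A1) give

$$m(\beta)\le C+\frac C\beta\big(m(\beta)+m(\beta)^2\big),$$

with $C$ independent of $T$. Hence the value $m=2C$ is excluded for all $\beta\ge\beta_0$, where $\beta_0$ depends only on $C$. For fixed $T$, the function $m$ is continuous and bounded, so the inequality gives $m<2C$ for large $\beta$. It follows that $m(\beta_0)<2C$.

Thus $R$ is bounded up to $T_*$, and the solution continues, a contradiction. This completes the proof of Theorem 1.

## Appendix B: Dependence on the free data

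Let $X=(F,R)$ be a three-loop solution, and let $T<T_*$. Consider perturbed data with $\lambda_x^\varepsilon\to\lambda_x$, with $F_0^\varepsilon\to F_0$ and $\hbar^\varepsilon\to\hbar$ uniformly up to time $T$, and with

$$|R_0^\varepsilon-R_0|(t,s)\le d_\varepsilon(t-s),\qquad\sup_\varepsilon\sup_{[0,T]}d_\varepsilon<\infty,\qquad\int_0^Td_\varepsilon\to0 .$$

We show that the perturbed solution exists on $[0,T]$ for small $\varepsilon$, and that

$$F^\varepsilon\to F,\qquad R^\varepsilon-R_0^\varepsilon\to R-R_0,\qquad w^\varepsilon\to w,\qquad V^\varepsilon\to V \tag{B1}$$

uniformly.

Put $Y^\varepsilon=(F,\,R+R_0^\varepsilon-R_0)$. The kernels $I$, $\Pi$ and $A$ computed from $Y^\varepsilon$ with the perturbed data differ from the original ones by at most $Cd_\varepsilon(|t-s|)+o(1)$. Consequently $A$ and $B$ converge in operator norm, and $R_0IR_0^T$ converges uniformly. Also $(B-1)(R_0^\varepsilon-R_0)\to0$ uniformly, since $B-1$ has a bounded kernel. Hence

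$$|\Phi^\varepsilon(Y^\varepsilon)-Y^\varepsilon|_T\to0 .$$

Choose $\varrho>1+\sup_\varepsilon|Y^\varepsilon|_T$, and let $X^\varepsilon$ be the cutoff fixed point for the perturbed data. The constant in (A2) is uniform in $\varepsilon$, so

$$|X^\varepsilon-Y^\varepsilon|_t\le o(1)+3C_\varrho\int_0^t|X^\varepsilon-Y^\varepsilon|_u\,du .$$

Gronwall's inequality gives $|X^\varepsilon-Y^\varepsilon|_T\to0$. The cutoff is therefore inactive for small $\varepsilon$, and the first two limits in (B1) hold. The other two follow from (3.5) and (3.6).

## References

[1] C. Greiner and S. Leupold, Ann. Phys. **270**, 328 (1998), hep-ph/9802312.

[2] A. Anisimov, W. Buchmüller, M. Drewes and S. Mendizabal, *Nonequilibrium dynamics of scalar fields in a thermal bath*, arXiv:0812.1934.

[3] J. Berges and J. Cox, Phys. Lett. B **517**, 369 (2001); S. Juchem, W. Cassing and C. Greiner, *Quantum dynamics and thermalization for out-of-equilibrium φ⁴-theory*, hep-ph/0307353.

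[4] J. Berges, Nucl. Phys. A **699**, 847 (2002); *Nonequilibrium quantum fields: from cold atoms to cosmology*, arXiv:1503.02907.

[5] F. Gautier and J. Serreau, *Langevin description of nonequilibrium quantum fields*, arXiv:1209.1827.

[6] J.-P. Bouchaud, L. Cugliandolo, J. Kurchan and M. Mézard, Physica A **226**, 243 (1996), cond-mat/9511042.

[7] R. H. Kraichnan, J. Math. Phys. **2**, 124 (1961); J. Math. Phys. **3**, 475 (1962).

[8] B. Mihaila, J. F. Dawson and F. Cooper, *Resumming the large-N approximation for time evolving quantum systems*, hep-ph/0006254.

[9] G. Stefanucci, Y. Pavlyukh, A.-M. Uimonen and R. van Leeuwen, Phys. Rev. B **90**, 115134 (2014); M. J. Hyrkäs, D. Karlsson and R. van Leeuwen, arXiv:1905.04290 and arXiv:2203.11083.

[10] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); L. F. Cugliandolo and G. Lozano, Phys. Rev. B **59**, 915 (1999).

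[11] M. Sellke, *The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses*, arXiv:2305.07956.

[12] A. Auffinger, G. Ben Arous and J. Černý, Comm. Pure Appl. Math. **66**, 165 (2013).

[13] A. Guionnet and C. Mazza, Probab. Theory Relat. Fields **131**, 493 (2005).

[14] H. A. Levine, Trans. Amer. Math. Soc. **192**, 1 (1974).

[15] H. Lamb, Proc. London Math. Soc. **32**, 208 (1900).
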